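\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\M}{\mathbb M}
\newcommand{\mac}{{\mathbb M^{\mathrm{ac}}}}
\newcommand{\pac}{{\mathscr P^{\mathrm{ac}}}}
\newcommand{\EE}{\mathscr E}
\newcommand{\D}{\mathscr D}
\newcommand{\cyl}{\mathscr X}
\newcommand{\De}{D^{E}}
\newcommand{\Det}{\tilde D^{E}}
\newcommand{\Cp}{\mathrm{Cap}_1}
\newcommand{\vv}{\varepsilon}

\title{\bf A Short Proof of the Quasi-Regularity Criterion on the Space of Absolutely Continuous Measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\mac$ (resp.~$\pac$) be the space of finite (resp.~probability) measures having a density with respect to a fixed $\sigma$-finite Radon measure on a Polish space. Ren, Wang and Wittmann gave a criterion for the quasi-regularity of Dirichlet forms on these spaces, based on the uniform $(L^1+L^\infty)$-norm of the extrinsic derivative. We give a short proof of the full criterion, see Theorem \ref{QR}. The nest of compact sets consists of the sublevel sets of one series of normalized distance functions. This series has finite energy because $\sum j^{-2}$ converges, and it has compact sublevel sets because $\sum j^{-1}$ diverges. No theorem of potential theory is used.
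\end{abstract}

\tableofcontents

\section{Introduction}

To obtain a Markov process from a Dirichlet form on a space of measures, one has to verify that the form is quasi-regular, see \cite{MR92}. The main task is to find compact sets whose complements have small capacity. The standard method is due to R\"ockner and Schmuland \cite{RS92,RS95}: one bounds the energy of the truncated distance to the first $n$ points of a dense sequence, and deduces that these functions tend to zero quasi-uniformly. For quasi-regularity on spaces of probability measures see \cite{ORS,RWW24}, and for Cheeger energies on metric measure spaces see \cite{Sav,Pic}.

Recently, Ren, Wang and Wittmann \cite[Theorem 2.2]{RWW} used this method to prove a criterion on the space of absolutely continuous measures, which requires neither locality nor a square field operator. Their proof, the only one known to us, treats probability measures and finite measures separately. For finite measures it first constructs a nest on which the total mass is bounded, and then, with cut-off functions, a further nest for each member of the first one. Each of these three constructions applies the Banach--Saks theorem followed by the theorem on quasi-uniform convergence \cite[Proposition III.3.5]{MR92}. Points are separated by another family of functions, with the help of \cite{BK10}.

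In this paper, we replace all these constructions by the single function
\begin{equation}\label{V}
V(\mu)=\sum_{j=1}^\infty\frac1j\cdot\frac{\operatorname{dist}(\mu,F_j)}{1+\mu(M)},
\end{equation}
where $\mu(M)$ is the total mass and $F_1\subset F_2\subset\cdots$ are finite sets of measures. The denominator makes the energies of the quotients uniformly bounded, while $V$ still controls the mass, so no localization is needed. The weights $1/j$ give $V$ both finite energy and compact sublevel sets, so tightness is read off from the definition of capacity. Quotients of the same kind separate points. Finally, the hypothesis for probability measures turns out to imply the one for finite measures, so there is only one case to treat.

From \cite{RS92,RS95,RWW} we keep the use of distances to finite sets, and their approximation by smoothed minima and maxima of linear functionals. The link between tight capacities and functions with compact sublevel sets is classical, see \cite{FP,BR}, and series of distance functions are also used to force compactness in metric Sobolev theory, see \cite{EP}. The sets $F_j$ are selected by the almost orthogonality argument from the textbook proof of the Banach--Saks theorem. Our contribution is the normalization and the weights in \eqref{V}, together with the reduction to one case.

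\

Let $M$ be a Polish space carrying a $\sigma$-finite Radon measure $\lambda\ne0$. Write $\M$ for the finite nonnegative Borel measures on $M$, put $\mu(f):=\int_M f\,\mathrm d\mu$, and set
$$\mac:=\{\mu\in\M:\ \mu\ll\lambda\},\qquad \pac:=\{\mu\in\mac:\ \mu(M)=1\}.$$
We use the total variation distance $\|\mu-\nu\|:=|\mu-\nu|(M)$, so that $\|\mu\|=\mu(M)$, and we recall its dual formula
\begin{equation}\label{TV}
\|\mu-\nu\|=\sup\big\{|\mu(f)-\nu(f)|:\ f\in C_b(M),\ |f|\le1\big\},\quad\mu,\nu\in\M.
\end{equation}
Being isometric to the positive cone of $L^1(\lambda)$, the space $\mac$ is complete and separable. It contains $\pac$ as a closed subset.

The cylinder functions form the class
$$\cyl:=\big\{\M\ni\mu\mapsto g(\mu(f_1),\dots,\mu(f_N)):\ N\in\N,\ f_i\in C_b(M),\ g\in C_b^1(\R^N)\big\}.$$
For $u\in\cyl$ and $x\in M$, the extrinsic derivative at $\mu\in\mac$ and the convexity extrinsic derivative at $\mu\in\pac$ are
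\begin{align*}
\De u(\mu)(x)&:=\lim_{\vv\downarrow0}\frac{u(\mu+\vv\delta_x)-u(\mu)}{\vv},\\
\Det u(\mu)(x)&:=\lim_{\vv\downarrow0}\frac{u((1-\vv)\mu+\vv\delta_x)-u(\mu)}{\vv}.
\end{align*}
By the chain rule both limits exist, and
\begin{equation}\label{DD}
\Det u(\mu)=\De u(\mu)-\mu\big(\De u(\mu)\big),\quad\mu\in\pac.
\end{equation}

\

The rest of the paper has two parts. Subsection 2.1 fixes the terminology, and Subsection 2.2 states and proves the criterion.

\section{The quasi-regularity criterion}

We begin with the notions from \cite{MR92}, in the form used in \cite{RWW}, and then specialize to $\mac$ and $\pac$.

\subsection{Dirichlet forms and nests}

Let $\Lambda$ be a Borel probability measure on a Polish space $E$. As in \cite{RWW}, a Dirichlet form $(\EE,\D(\EE))$ in $L^2(E,\Lambda)$ is always symmetric, with $1\in\D(\EE)$. Thus $\D(\EE)$ is a Hilbert space under
$$\EE_1(u,v):=\EE(u,v)+\Lambda(uv).$$
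We abbreviate $\EE(u):=\EE(u,u)$ and $\EE_1(u):=\EE_1(u,u)$, and put $\EE(u):=\infty$ for $u\notin\D(\EE)$. The capacity of an open set $O\subset E$ is
$$\Cp(O):=\inf\big\{\EE_1(u):\ u\in\D(\EE),\ u\ge1\ \ \Lambda\text{-a.e.~on }O\big\},$$
and that of an arbitrary set is the infimum over its open supersets. Closed sets $\{K_r\}_{r\in\N}$ form a nest if $\Cp(E\setminus K_r)\to0$. A function is quasi-continuous if its restrictions to the members of some nest are continuous.

\begin{defn}
Quasi-regularity of $(\EE,\D(\EE))$ means the following.
\begin{enumerate}
\item[Q1)] Some nest consists of compact sets.
\item[Q2)] Some dense subspace of $\D(\EE)$ consists of quasi-continuous functions.
\item[Q3)] Countably many quasi-continuous functions in $\D(\EE)$ separate the points outside a set of capacity zero.
\end{enumerate}
\end{defn}

We need one standard consequence of weak compactness in Hilbert spaces (cf.~\cite[Lemma I.2.12]{MR92}).
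\begin{enumerate}
\item[{\bf(W)}] \emph{If $0\le v_n\le1$, $\EE_1(v_n)\le B<\infty$ and $v_n\to v$ pointwise, then $v\in\D(\EE)$, $\EE_1(v)\le B$, and $v_n\to v$ weakly in $\D(\EE)$.}
\end{enumerate}
Indeed, every subsequence has a further subsequence converging weakly in the ball $\{\EE_1\le B\}$. The limit must be $v$, since $v_n\to v$ in $L^2(E,\Lambda)$ by dominated convergence.

\subsection{The criterion with extrinsic derivative and its proof}

Now let $\Lambda$ be a Borel probability measure on $E=\mac$. Following \cite{RWW}, we write
$$\|f\|_{L^1(\mu)+L^\infty(\mu)}:=\|f\|_{L^1(\mu)}+\|f\|_{L^\infty(\mu)},$$
and we put $\|u\|_\infty:=\sup_{\M}|u|$. Using smaller norms, such as that of the sum space or the supremum over $\mac$, only strengthens the hypotheses below, so these readings are covered as well.

\begin{thm}[{\cite[Theorem 2.2]{RWW}}]\label{QR}
Let $(\EE,\D(\EE))$ be a Dirichlet form in $L^2(\mac,\Lambda)$ satisfying {\rm Q2)}. Assume that, for some $C\in(0,\infty)$, one of the following holds:
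\begin{enumerate}
\item[$(1)$] For all $u\in\cyl$,
$$\EE(u)\le C\Big(\sup_{\mu\in\mac}\|\De u(\mu)\|^2_{L^1(\mu)+L^\infty(\mu)}+\|u\|_\infty^2\Big).$$
\item[$(2)$] $\Lambda(\pac)=1$ and, for all $u\in\cyl$,
$$\EE(u)\le C\Big(\sup_{\mu\in\pac}\|\Det u(\mu)\|^2_{L^\infty(\mu)}+\|u\|_\infty^2\Big).$$
\end{enumerate}
Then $(\EE,\D(\EE))$ is quasi-regular. Under $(2)$ it is also quasi-regular in $L^2(\pac,\Lambda)$.
\end{thm}

Fix a dense sequence $\{\nu_k\}_{k\ge1}$ in $\mac$ with $\nu_1=0$. For a finite set $F\subset\mac$ containing $0$, consider the continuous function
$$u_F(\mu):=\frac{\min_{\nu\in F}\|\mu-\nu\|}{1+\|\mu\|}\in[0,1],\quad\mu\in\mac.$$
The proof of Theorem \ref{QR} rests on the following bound, which does not depend on $F$.

\begin{lem}\label{L}
Under condition $(1)$, we have $u_F\in\D(\EE)$ and $\EE_1(u_F)\le B:=17C+1$.
\end{lem}

\begin{proof}
For each pair $(\nu_k,\nu_l)$ take a maximizing sequence in \eqref{TV}, and list all these functions, together with $f_1:=1$, as $\{f_i\}_{i\ge1}$. Then $|f_i|\le1$ and
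\begin{equation}\label{NORM}
\|\mu-\nu\|=\sup_{i\ge1}|\mu(f_i)-\nu(f_i)|,\quad\mu,\nu\in\mac,
\end{equation}
since the two sides are Lipschitz in $(\mu,\nu)$ and agree on a dense set.

Let $|\cdot|$ be the maximum norm on $\R^N$ and $T_N\mu:=(\mu(f_1),\dots,\mu(f_N))$. As $f_1=1$, we have $|T_N\mu|=\|\mu\|$ for all $\mu\in\M$. Define
$$a_N(z):=\min_{\nu\in F}|z-T_N\nu|,\qquad G_N(z):=\frac{a_N(z)}{1+|z|},\quad z\in\R^N.$$
Then $0\le G_N\le1$ because $0\in F$, and $G_N\circ T_N\to u_F$ pointwise on $\mac$ by \eqref{NORM}. Since $a_N$ is $1$-Lipschitz,
$$(1+|z|)\,|G_N(z)-G_N(z')|=\big|a_N(z)-a_N(z')+G_N(z')(|z'|-|z|)\big|\le2|z-z'|.$$
Let $g_N\in C_b^1(\R^N)$ be the convolution of $G_N$ with a smooth probability density supported in $\{|y|\le1/N\}$. Then $0\le g_N\le1$ and $|g_N-G_N|\le2/N$. Moreover, $1+|z|\le2(1+|z-y|)$ for $|y|\le1$, so that
$$(1+|z|)\,|g_N(z)-g_N(z')|\le4|z-z'|.$$
Taking $z=T_N\mu$ and $z'=T_N(\mu+\vv\delta_x)$, for which $|z-z'|=\vv$, we see that $v_N:=g_N\circ T_N\in\cyl$ satisfies
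$$|\De v_N(\mu)(x)|\le\frac4{1+\|\mu\|},\qquad\text{hence}\qquad\|\De v_N(\mu)\|_{L^1(\mu)+L^\infty(\mu)}\le4.$$
So (1) gives $\EE_1(v_N)\le17C+1$. Since $v_N\to u_F$ pointwise on $\mac$, the claim follows from {\bf(W)}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{QR}]
By \eqref{DD}, for $u\in\cyl$ and $\mu\in\pac$ we have
$$\|\Det u(\mu)\|_{L^\infty(\mu)}\le\|\De u(\mu)\|_{L^\infty(\mu)}+\|\De u(\mu)\|_{L^1(\mu)}.$$
Thus (2) implies (1), and Lemma \ref{L} applies in both cases.

(a) \emph{A nest.} As $k\to\infty$, the functions $u_{\{\nu_1,\dots,\nu_k\}}$ decrease pointwise to $0$. By Lemma \ref{L} and {\bf(W)}, they tend to $0$ weakly in $\D(\EE)$. We can therefore choose, term by term, a subsequence $w_j=u_{F_j}$ such that
$$\sum_{i<j}|\EE_1(w_i,w_j)|\le\frac1j,\quad j\ge1.$$
Expanding the square, we obtain
$$\EE_1\Big(\sum_{j=m}^n\frac{w_j}j\Big)\le\sum_{j=m}^n\Big(\frac B{j^2}+\frac2j\sum_{i<j}|\EE_1(w_i,w_j)|\Big)\le\sum_{j=m}^n\frac{B+2}{j^2},\quad m\le n.$$
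Hence $\sum_j w_j/j$ converges in $\D(\EE)$, and its limit agrees $\Lambda$-a.e.~with the pointwise sum
$$V:=\sum_{j=1}^\infty\frac{w_j}j:\ \mac\to[0,\infty].$$
The terms are continuous and nonnegative, so the sets $K_r:=\{V\le r\}$, $r\in\N$, are closed. They form a nest, since $V/r\ge1$ outside $K_r$ and therefore
$$\Cp(\mac\setminus K_r)\le r^{-2}\EE_1(V)\to0.$$

(b) \emph{Compactness.} Fix $r$. Since $w_j$ decreases in $j$, we have $V\ge w_n\sum_{j\le n}1/j$. With $\vv_n:=r/\sum_{j\le n}j^{-1}$, which tends to $0$, this gives
\begin{equation}\label{NET}
\min_{\nu\in F_n}\|\mu-\nu\|\le\vv_n(1+\|\mu\|),\quad\mu\in K_r,\ n\ge1.
\end{equation}
Take one $m$ with $\vv_m\le\frac12$. For $\mu\in K_r$ the triangle inequality yields
$$\|\mu\|\le\max_{\nu\in F_m}\|\nu\|+\tfrac12(1+\|\mu\|),\qquad\text{i.e.}\qquad\|\mu\|\le R:=1+2\max_{\nu\in F_m}\|\nu\|.$$
Now \eqref{NET} shows that, for every $n$, the set $K_r$ lies within distance $\vv_n(1+R)$ of the finite set $F_n$. So $K_r$ is a closed, totally bounded subset of a complete space, and hence compact. This proves Q1).

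(c) \emph{Separation of points.} Let $\mu\ne\nu$ in $\mac$, where we may assume $\mu\ne0$. The inequality $u_{\{0,\eta\}}(\nu)<u_{\{0,\eta\}}(\mu)$ holds for $\eta=\nu$, and so by continuity in $\eta$ it holds for some $\eta=\nu_k$. Thus the continuous functions $u_{\{0,\nu_k\}}\in\D(\EE)$, $k\ge1$, verify Q3). As Q2) is assumed, the form is quasi-regular on $\mac$.

(d) \emph{Restriction to $\pac$.} Under (2) we have $\Lambda(\pac)=1$, so the two $L^2$-spaces coincide. For closed $K\subset\mac$, the sets $\mac\setminus K$ and $\pac\setminus K$ differ by a $\Lambda$-null set, and hence have the same capacity in their respective spaces. Intersection with the closed set $\pac$ therefore preserves nests as well as compactness, and Q1)--Q3) pass to $\pac$ by restriction.
\end{proof}

\begin{rem}
The Markov property of $\EE$ has not been used. Moreover, condition (1) entered only through the boundedness of $\EE$ on those $u\in\cyl$ with $0\le u\le1$ and $(1+\|\mu\|)|\De u(\mu)(x)|\le4$ for all $(\mu,x)\in\mac\times M$.
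\end{rem}

\begin{thebibliography}{99}

\bibitem{BR} Beznea, L., R\"ockner, M. Applications of compact superharmonic functions: path regularity and tightness of capacities. {\em Complex Anal. Oper. Theory} \textbf{5}, 731--741 (2011)

\bibitem{BK10} Blount, D., Kouritzin, M. On convergence determining and separating classes of functions. {\em Stoch. Proc. Appl.} \textbf{120}, 1898--1907 (2010)

\bibitem{EP} Eriksson-Bique, S., Poggi-Corradini, P. Density of continuous functions in Sobolev spaces with applications to capacity. arXiv:2303.00649

\bibitem{FP} Feyel, D., de La Pradelle, A. Capacit\'es gaussiennes. {\em Ann. Inst. Fourier} \textbf{41}, 49--76 (1991)

\bibitem{MR92} Ma, Z.-M., R\"ockner, M. Introduction to the Theory of (Non-Symmetric) Dirichlet Forms. Springer, Berlin, 1992

\bibitem{ORS} Overbeck, L., R\"ockner, M., Schmuland, B. An analytic approach to Fleming--Viot processes with interactive selection. {\em Ann. Probab.} \textbf{23}, 1--36 (1995)

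\bibitem{Pic} Picerni, M. On the volume growth assumption in the Eulerian definition of RCD spaces. arXiv:2611.22383

\bibitem{RWW24} Ren, P., Wang, F.-Y., Wittmann, S. Diffusion processes on $p$-Wasserstein space over Banach space. arXiv:2402.15130

\bibitem{RWW} Ren, P., Wang, F.-Y., Wittmann, S. Markov processes and stochastic extrinsic derivative flows on the space of absolutely continuous measures. arXiv:2408.15687

\bibitem{RS92} R\"ockner, M., Schmuland, B. Tightness of general $C_{1,p}$ capacities on Banach space. {\em J. Funct. Anal.} \textbf{108}, 1--12 (1992)

\bibitem{RS95} R\"ockner, M., Schmuland, B. Quasi-regular Dirichlet forms: examples and counterexamples. {\em Canad. J. Math.} \textbf{47}, 165--200 (1995)

\bibitem{Sav} Savar\'e, G. Self-improvement of the Bakry--\'Emery condition and Wasserstein contraction of the heat flow in $\mathrm{RCD}(K,\infty)$ metric measure spaces. {\em Discrete Contin. Dyn. Syst.} \textbf{34}, 1641--1661 (2014)

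\end{thebibliography}
\end{document}
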